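\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{paragraph}{section}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\YY}{\mathbb Y}
\newcommand{\SA}{\mathcal S}
\newcommand{\TA}{\mathcal T}
\newcommand{\QM}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathfrak L}
\newcommand{\e}{\mathbf e}
\newcommand{\cp}{\,|\,}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Maximal quasimodular algebras}
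\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symmetric Bloch--Okounkov theorem provides an algebra $\TA$ of functions on partitions which is closed under two products and has quasimodular $q$-brackets. We sharpen it to a characterization: every algebra of polynomial functions on partitions with these properties that contains the size function lies in $\TA$. We also determine all polynomials in the multirectangular coordinates of a Young diagram whose moments are quasimodular. They are the shifted symmetric functions and the polynomials in the odd power sums of either the rows or the columns. For these polynomials this proves, in corrected form, an expectation of Bringmann, van Ittersum and Kaszian.
\end{abstract}

\section{Introduction}
Let $\mathscr P$ be the set of partitions, and let $r_m(\lambda)$ be the multiplicity of the part $m$ in $\lambda$. The \emph{$q$-bracket} of $f:\mathscr P\to\Q$ is
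\[\br f_q=\frac{\sum_\lambda f(\lambda)q^{|\lambda|}}{\sum_\lambda q^{|\lambda|}}.\]
It is not multiplicative, so there is no evident reason for all elements of an algebra to have quasimodular $q$-brackets. Bloch and Okounkov \cite{BO} proved that this happens for the algebra $\Lambda^*$ of shifted symmetric functions, which is generated by the content sums $\sum_{(i,j)\in\lambda}(j-i)^k$.

Van Ittersum \cite{vI} found a second example. His algebra $\TA$ is generated by
\[T_{k,l}(\lambda)=C_{k,l}+\sum_{m\ge1}\sum_{r=1}^{r_m(\lambda)}m^kr^{l-1}\qquad(k\ge0,\ l\ge1,\ k+l\text{ even}),\]
where the constant $C_{k,l}$ vanishes unless $k=0$ or $l=1$. The \emph{moment functions} $S_k=T_{k-1,1}$ generate a subalgebra $\SA$, and $S_2(\lambda)=|\lambda|-\frac1{24}$. The main result of \cite{vI} says that $\TA$ is also closed under a second product $\odot$, the \emph{induced product}, and that it is a \emph{quasimodular algebra} for this product: it is graded, and the $q$-bracket of an element of weight $k$ is a quasimodular form of weight $k$.

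Later work extended these constructions to higher level \cite{vI2} and to theta-like functions \cite{BIK}. It also raised the question whether the known examples of level one are the only ones. Bringmann, van Ittersum and Kaszian \cite[Section 1]{BIK} remark that every $f$ whose moments $\br{f^n}_q$ are all quasimodular for $\mathrm{SL}_2(\Z)$ seems to lie in $\Lambda^*$ or in $\SA$. Some restriction on $f$ is needed here, because composing $f$ with a size-preserving permutation of $\mathscr P$ does not change its moments.

A natural setting is the space $\PP\supset\TA$ of \emph{polynomial functions on partitions} of Bachmann and van Ittersum \cite{BI}. It consists of the finite sums
\begin{equation}\label{eq:P}
f(\lambda)=\sum_{d\ge0}\ \sum_{0<m_1<\dots<m_d}\ \sum_{r_1=1}^{r_{m_1}(\lambda)}\cdots\sum_{r_d=1}^{r_{m_d}(\lambda)}p_d(m,r)
\end{equation}
with rational polynomials $p_d$. We allow mixed weight and arbitrary level: $\QM$ denotes the span of all quasimodular forms of integer weight for all subgroups of finite index in $\mathrm{SL}_2(\Z)$. Our first result turns the main theorem of \cite{vI} into an equivalence.

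\begin{thm}\label{thm:1}
For $f\in\PP$ the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $f\in\TA$;
\item $\br{fg}_q\in\QM$ for all $g\in\SA$;
\item $1$, $S_2$ and $f$ lie in a space of functions on partitions which is closed under the pointwise and the induced product and whose $q$-brackets lie in $\QM$.
\end{enumerate}
\end{thm}

Our second result tests $f$ against nothing but its own powers. For $a,b\in\Z_{\ge0}^d$, consider the partition having $b_i$ parts of size $a_1+\dots+a_i$ for each $i$, where parts of size $0$ are discarded. Let $\YY$ be the algebra of functions whose value at this partition is a polynomial in $(a,b)$, of degree bounded independently of $d$. This subalgebra of $\PP$ was introduced by Aval, F\'eray, Novelli and Thibon \cite{AFNT}, and has dimension $2^{k-2}$ in degree $k\ge2$. It contains $\Lambda^*$, $\SA$ and the image $\SA'$ of $\SA$ under conjugation of partitions.

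\begin{thm}\label{thm:2}
For $f\in\YY$ the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $f\in\Lambda^*\cup\SA\cup\SA'$;
\item $\br{f^n}_q$ is a sum of quasimodular forms for $\mathrm{SL}_2(\Z)$ for all $n\ge1$;
\item $\br{f^n}_q\in\QM$ for infinitely many even $n$.
\end{enumerate}
\end{thm}

A $\Q$-vector space is not a union of three proper subspaces, so we obtain a classification.

\begin{cor}
Every subalgebra of $\YY$ with quasimodular $q$-brackets is contained in $\Lambda^*$, in $\SA$ or in $\SA'$.
\end{cor}

The implications starting from (i) are the theorems of \cite{BO,vI}, and we prove the converses. It is natural to expect a common refinement, namely that every $f\in\PP$ with quasimodular moments lies in $\Lambda^*\cup\TA\cup\SA'$. We have not proved this. Our proof of Theorem~\ref{thm:2} needs the leading term of the modular transformation to be multiplicative, which holds on $\YY$ but not on $\PP$.

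Both proofs study $q$-brackets near the real axis. Letting a lattice order vary, and evaluating at $-1/(\tau+N)$ as $N\to\infty$, are devices used by Bachmann and Kanno \cite{BK} for multiple Eisenstein series. Our Proposition~\ref{prop:asymp} is a counterpart of their two-term expansion. Its proof uses a non-commutative version of the factorization of Faddeev's quantum dilogarithm (compare \cite{GW}). The expansion involves Drinfeld's associator \cite{Dr}, and a second-order operator of the kind found for $\Lambda^*$ in \cite{Za} and for $\SA$ in \cite{vI}. From these we build differential operators of arbitrarily high order whose symbols must vanish on $f$. The symbols are alternating sums over the corners of a Young diagram. The three algebras correspond to the three ways in which such a sum can vanish: corner by corner, in vertical pairs, or in horizontal pairs.

Section~\ref{sec:pre} collects the background, and Section~\ref{sec:T} proves Theorem~\ref{thm:1}. The remaining sections are independent of Section~\ref{sec:T}. We derive the modular expansion in Section~\ref{sec:mod}, study the differential operators in Section~\ref{sec:diff}, and prove Theorem~\ref{thm:2} in Section~\ref{sec:three}.

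\section{Preliminaries}\label{sec:pre}
\paragraph{Quasimodular forms}
Write $\N=\Z_{>0}$, $\e(z)=e^{2\pi iz}$, and $\br f(\tau)$ for $\br f_q$ at $q=\e(\tau)$. If $F$ is quasimodular of weight $k$ for $\Gamma$ and $\gamma\in\Gamma$ has bottom row $(c,c')$, then $(c\tau+c')^{-k}F(\gamma\tau)$ is a polynomial in $c/(c\tau+c')$ whose coefficients do not depend on $\gamma$. Every quasimodular form is a polynomial in the Eisenstein series $G_2$ with modular coefficients. Hence every $F\in\QM$ has a period in $\N$, and there is a finite expansion
\begin{equation}\label{eq:S}
F(-1/\tau)=\sum\nolimits_j\tau^jF^{[j]}(\tau),\qquad F^{[j]}\in\QM.
\end{equation}

\paragraph{The induced and connected product}
Following \cite{vI}, put $\br f_u=\prod_m(1-u_m)\sum_\lambda f(\lambda)\prod_mu_m^{r_m(\lambda)}$. Define $f\odot g$ by $\br{f\odot g}_u=\br f_u\br g_u$, and let $f\cp g=fg-f\odot g$. The function \eqref{eq:P} has
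\[\br f_u=\sum_d\ \sum_{0<m_1<\dots<m_d}\ \sum_{r\in\N^d}p_d(m,r)\,u_{m_1}^{r_1}\cdots u_{m_d}^{r_d}.\]
Its \emph{depth} is the largest $d$ with $p_d\ne0$, and this $p_d$ is its \emph{leading polynomial}.

Call a polynomial in the pairs $(m_i,r_i)$ \emph{admissible} if it is symmetric in the pairs and changes sign when one pair is negated. The leading polynomial of $T_{k_1,l_1}\odot\dots\odot T_{k_d,l_d}$ is the symmetrization of $\prod_i m_i^{k_i}r_i^{l_i-1}$. Thus every non-zero admissible polynomial is the leading polynomial of an element of $\TA$.

\paragraph{Young diagrams as words}
From now on we extend scalars in $\YY$ to $\C$. Let $\A=\C\langle\!\langle x,y\rangle\!\rangle$, and let $\LL=\bigoplus\LL_n$ be the free Lie algebra on $x,y$. Limits, estimates and holomorphy in $\A$ are meant coefficientwise. A \emph{path} is a product $e^{a_1x}e^{b_1y}\cdots e^{a_dx}e^{b_dy}$ with complex exponents, and its factors are its \emph{edges}. A \emph{functional} is a finite linear combination of coefficient maps $\A\to\C$. Functionals are determined by their values on paths with exponents in $\Z_{\ge0}$. They form a graded domain under the shuffle product, which is the pointwise product on group-like elements.

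We identify $\YY$ with the algebra of functionals $H$ vanishing on $y\A+\A x$, by
\[H(\lambda)=H(w(\lambda)),\qquad w(\lambda)=\prod_{m\ge1}e^{mx}e^{r_m(\lambda)y}e^{-mx},\]
where $m$ increases from left to right. To see that every $f\in\YY$ arises, take letters $v_1,\dots,v_k$ and the diagram whose rim makes $t_i$ steps in direction $v_i$ ($x$ is east, $y$ is north). Let $H(v_1\cdots v_k)$ be the coefficient of $t_1\cdots t_k$ in the value of $f$. Subdividing edges shows that this value is $H(e^{t_1v_1}\cdots e^{t_kv_k})$. Initial north steps and final east steps do not affect the diagram, so $H$ vanishes on $y\A+\A x$.

Let $v\in\{y,y-x\}$ and $v_k=\ad_x^kv$. In particular $y_1=[x,y]$, and $v_k=y_k$ for $k\ge1$. The Lie words in $x,v$ of degree at least two in $v$ span an ideal $I^v$, and $\LL_n=\C y_{n-1}\oplus I^v_n$ for $n\ge2$. Let $I^v(p)$ be the ideal generated by the $[v_i,v_{i+1}]$ with $i<p$.

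\begin{lem}\label{lem:ideals}
\begin{enumerate}[\upshape(i)]
\item The ideals $I^v$ and $I^v(p)$ agree in degrees at most $2p+2$. Modulo $I^v(p)$, the space $I^v_{2p+3}$ is spanned by $[v_p,v_{p+1}]\equiv(-1)^p[v,v_{2p+1}]$.
\item The elements of $\YY$ vanishing on $\A I^v\A$ are the polynomials in certain homogeneous functionals $c^v_k$ \textup($k\ge1$\textup) of degree $k+1$ with $c_k^v(y_k)=1$. Here $c^y_k(\lambda)=\frac1{k!}\sum_i\lambda_i^k$ is the coefficient of $x^ky$, and the $c_k^{y-x}$ generate $\Lambda^*\otimes\C$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The ideal $I^v$ is generated by the $[v_i,v_j]$. Identify $[v_i,v_j]$ with $s^it^j-s^jt^i$, so that $\ad_x$ becomes multiplication by $s+t$. The antisymmetric polynomials are generated over $\C[s+t]$ by the $(st)^p(t-s)$. Setting $s=-t$ gives the congruence.

(ii) For group-like $g$ with linear term $ax+by$, define $c_k^v(g)$ by
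\[e^{-by}ge^{-ax}\equiv\exp\sum\nolimits_{k\ge1}c^v_k(g)\,y_k\pmod{I^v}.\]
The first assertion follows. For $g=w(\lambda)$, the left-hand side is the boundary of the diagram, starting at its upper left corner. With coordinates $(\xi,\eta)$ centred at that corner, it is the holonomy of $x\,d\xi+y\,d\eta=x\,dt+v\,d\eta$. Here $t=\xi$ if $v=y$, and $t=\xi+\eta$ if $v=y-x$. The $v_k$ commute modulo $I^v$, so $k!\,c_k^v=\oint t^k\,d\eta=k\iint t^{k-1}\,d\xi\,d\eta$. In the second case $t$ equals $j-i$ at the centre of the cell $(i,j)$, so the $c_k^{y-x}$ are triangularly related to the content sums.
\end{proof}

\paragraph{The Ihara action and the associator}
For $G\in\A$ with constant term $1$, put $G\circledast a=G\,a(x,G^{-1}yG)$. For $\phi$ without constant term, put $\partial_\phi a=\phi a+d_\phi a$, where $d_\phi$ is the derivation with $x\mapsto0$ and $y\mapsto[y,\phi]$. These maps preserve $y\A+\A x$. Thus $\delta_\phi H=H\circ\partial_\phi$ defines an operator on $\YY$, which lowers degrees by $n$ if $\phi$ is homogeneous of degree $n$. One checks that $\circledast$ is associative and that
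\begin{equation}\label{eq:ihara}
[\partial_\psi,\partial_\phi]=\partial_{\{\psi,\phi\}},\qquad\{\psi,\phi\}=d_\psi\phi-d_\phi\psi+[\psi,\phi].
\end{equation}
The group-like series without linear term form a pro-unipotent group under $\circledast$. Each of them acts as $\exp\partial_\sigma$ for a Lie series $\sigma$ without linear term (see \cite{Ra}). If a path $w$ with $2d$ edges is cut at its $i$th corner as $w=w_{\le i}w_{>i}$, then
\begin{equation}\label{eq:corners}
\partial_\phi w=\sum_{i=0}^{2d}(-1)^iw_{\le i}\,\phi\,w_{>i}.
\end{equation}

Let $\nu(s)=1/(e^s-1)$, and let $\Omega$ be the complement in $\C$ of the slits $i(-\infty,0]$ and $i[2\pi,\infty)$. Let $\Psi$ be the solution on $\Omega$ of $\Psi'=\Psi\cdot(x+\nu y)$ with $\Psi(s)e^{-sx}\to1$ as $s\to+\infty$. Define $\Phi_0$ by $\Psi(s)=\Phi_0^{-1}s^y(1+O(s))$ near $0$. Up to signs of the variables, this is Drinfeld's associator \cite{Dr}. Continuation around $0$ gives
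\begin{equation}\label{eq:monodromy}
\Psi(s+2\pi i)\Psi(s)^{-1}=\begin{cases}e^{2\pi ix}&\re s>0,\\ e^{2\pi ix}\,\Phi_0^{-1}e^{-2\pi iy}\Phi_0&\re s<0.\end{cases}
\end{equation}
We use the following standard properties. The series $\Phi_0$ is group-like and has no linear term. The coefficient of a word $x\cdots y$ is a convergent iterated integral of $ds$ and $\nu\,ds$ over $(0,\infty)$, and hence is positive. Finally, $\Phi_0$ is fixed by the anti-automorphism exchanging $x$ and $y$ (duality).

Put $\Phi=\Phi_0(\frac x{2\pi i},\frac y{2\pi i})$ and define
\[(\rho H)(a)=H(\Phi\circledast a),\qquad(\bar\rho H)(a)=H(\bar\Phi\circledast a).\]
As $\circledast$ preserves group-like elements, $\rho$ and $\bar\rho$ are \emph{algebra} automorphisms of $\YY$. Both $\rho-1$ and $\bar\rho-1$ lower degrees by at least $2$. By duality, $\rho$ commutes with conjugation of partitions.

\section{The maximality of the double moment functions}\label{sec:T}
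\paragraph{Reduction to the leading polynomial}
For a polynomial $p$ in $d\ge1$ pairs of variables, put
\[\Sigma(p)=\sum_{0<m_1<\dots<m_d}\ \sum_{r\in\N^d}p(m,r)\,q^{m\cdot r}.\]
A \emph{test polynomial} is a symmetric polynomial in $m_1^2,\dots,m_d^2$. Let $\Delta=\prod_{i<j}(m_j^2-m_i^2)$.

\begin{prop}\label{prop:top}
Suppose that $r_1\cdots r_d$ divides $p$ and that $\Sigma(\phi p)\in\QM$ for all test polynomials $\phi$. Then $p$ is admissible.
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By \cite{vI}, (i) implies (ii) and (iii). For the converses, let $D_m=u_m\partial/\partial u_m$. On $u$-brackets, multiplication by $r_m$ acts as $D_m+u_m/(1-u_m)$. Hence the operators $S_{k+1}\cp\cdot$ and $T_{k,2}\cp\cdot$ act as
\begin{equation}\label{eq:ops}
\sum_mm^kD_m\qquad\text{and}\qquad\frac12\sum_mm^k\Bigl(D_m^2+\frac{1+u_m}{1-u_m}D_m\Bigr).
\end{equation}
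We construct commuting operators $\Xi_k$, for odd $k\ge3$, such that
\begin{equation}\label{eq:Xi}
\br{\Xi_{k_1}\cdots\Xi_{k_s}f}_q\in\QM\qquad\text{for all }s\text{ and all }k_1,\dots,k_s.
\end{equation}

In case (ii), take $\Xi_k=\sum_m m^kD_m$. The quotient $\br{fe^{\sum t_iS_{k_i+1}}}_u/\br{e^{\sum t_iS_{k_i+1}}}_u$ arises from $\br f_u$ by multiplying each $u_m$ by $e^{\sum t_im^{k_i}}$. Its coefficient of $t_1\cdots t_s$ gives \eqref{eq:Xi}.

In case (iii), formula \eqref{eq:ops} gives $T_{2,2}=S_2\cp S_2$ and
\[T_{2,2}\cp T_{k,2}=\tfrac56\,S_2\cp(S_2\cp T_{k,2})+\tfrac16\,T_{k+2,2}.\]
So the given space contains $T_{k,2}$ for all even $k\ge2$. It is therefore stable under the commutator of $S_2\cp\cdot$ and $T_{k-1,2}\cp\cdot$, which is $\Xi_k=\sum_mm^k\frac{u_m}{(1-u_m)^2}D_m$.

In both cases $\Xi_k$ acts on each polynomial $p_e$ in \eqref{eq:P} as $\sum_{l\le e}m_l^k\xi_l$, where $\xi_l$ applies an operator $\xi$ to the variable $r_l$. Namely,
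\[\xi p(r)=rp(r)\qquad\text{or}\qquad\xi p(r)=\sum_{j=1}^{r-1}(r-j)\,j\,p(j).\]
The latter is the polynomial which vanishes at $0,\pm1$ and has second central difference $rp(r)$. So in both cases $\xi$ is injective, reverses parity and has image in $r\Q[r]$.

Let $f$ have depth $d\ge1$, and apply $\det(\Xi_{2a_i+2j-1})_{i,j\le d}$ with $a_i\ge1$. By the Cauchy--Binet formula, this annihilates $p_e$ for $e<d$ and sends $p_d$ to
\[\det(m_l^{2a_i})\,m_1\cdots m_d\,\Delta\,\xi_1\cdots\xi_d\,p_d.\]
Thus Proposition~\ref{prop:top} applies to $(m_1\cdots m_d)^3\Delta^2\xi_1\cdots\xi_dp_d$, and it follows that $p_d$ is admissible. Subtract from $f$ an element of $\TA$ with the same leading polynomial. This lowers the depth, and it preserves \eqref{eq:Xi} because $\TA$ satisfies (ii) and (iii). By induction $f\in\TA$.
\end{proof}

\paragraph{Lattice sums}
We now prove Proposition~\ref{prop:top}. Let $A$ be the degree of $p$ in $r$. Multiplying $p$ by $(m_1\cdots m_d\Delta)^{2A+4}$ preserves the hypothesis and does not affect admissibility, so assume that $p$ is divisible by this polynomial. If such a $p$ is admissible, then $\Sigma(\phi p)$ is a polynomial in the series $\sum m^kr^aq^{mr}$ with $k+a$ odd, and so lies in $\QM$. By subtraction it therefore suffices to show that the top homogeneous part of $p$ is admissible.

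Let $P(m,r)$ equal this top part for $0\le m_1\le\dots\le m_d$, and extend it to $m\in\R_{\ge0}^d$ by symmetry in the pairs. It is a polynomial on each chamber, and vanishes to order at least $2A+4$ on the walls $m_i=0$ and $m_i=m_j$. Put
\[\widehat{\phi P}(r;\omega)=\int_{\R_{\ge0}^d}\phi(m)P(m,r)\,\e(m\cdot\omega)\,dm\qquad(\im\omega_i>0),\]
continued as a rational function of $\omega$. The chamber $m_1<\dots<m_d$ contributes a linear combination of terms
\begin{equation}\label{eq:terms}
r^a\prod\nolimits_i(\omega_i+\dots+\omega_d)^{-k_i},\qquad|a|\le A,\quad k_i>2A+4,
\end{equation}
and similarly for the other chambers.

Fix $\tau$, let $L=\Z\tau+\Z$, and write $\omega=r(\omega)\tau+n(\omega)$. For $\theta\in\R$, let $L_\theta$ be the set of $\omega\in L$ with $r(\omega)+\theta n(\omega)>0$, and let $L_\pm=L_0\cup\pm\N$. For $*\in\R\cup\{+,-\}$, define
\[G_*(\eta)=\sum_{\omega\in L_*^d}\widehat{\phi P}\bigl(r(\omega)+\eta\omega;\omega\bigr),\]
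a polynomial in $\eta$ of degree at most $A$. The partial sums in \eqref{eq:terms} are non-zero and form a coordinate system on $L^d$. So the series converges absolutely, uniformly in $*$ and for bounded $\eta$, and the terms with $|\omega|>R$ contribute $O(R^{-A-1})$.

\begin{lem}\label{lem:wall}
For every test polynomial $\phi$ one has $G_+=G_-$.
\end{lem}
\begin{proof}
We may assume that $\phi$ is homogeneous. Let $w=d+\deg\phi P$. By Poisson summation, the top part of $p$ contributes $G_0(0)$ to $d!\,\Sigma(\phi p)(\tau)$. The other homogeneous parts give similar sums.

Apply this at $\gamma\tau$, where $\gamma$ has bottom row $(c,c')$ with $c'>0$. Put $\theta=-c/c'$ and $\eta_\theta=\theta/(1-\theta\tau)=-c/(c\tau+c')$. The lattice of $\gamma\tau$ is $L/(c\tau+c')$, and the first coordinate of $\omega/(c\tau+c')$ in it is
\[c'r(\omega)-cn(\omega)=(c\tau+c')(r(\omega)+\eta_\theta\omega).\]
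Hence, for bounded $\theta$,
\[(c\tau+c')^{-w}\,d!\,\Sigma(\phi p)(\gamma\tau)=G_\theta(\eta_\theta)+O(1/c').\]
The function $\theta\mapsto G_\theta(\eta_\theta)$ is continuous, because $P$ vanishes when some $r_i=0$.

For $\gamma$ in a subgroup of finite index, the left-hand side is a finite sum $\sum_k(c\tau+c')^{k-w}g_k(\eta_\theta)$ with fixed polynomials $g_k$. Bottom rows in such a subgroup tend to infinity in every rational direction, as one sees by multiplying by powers of unipotent elements. It follows that $g_k=0$ for $k>w$ and that $G_\theta(\eta_\theta)=g_w(\eta_\theta)$ for all $\theta$.

As $\theta\to0^\pm$, the sets $L_\theta$ and $L_\pm$ differ only in points with $|n(\omega)|\ge1/|\theta|$. Therefore $G_\pm(\eta_\theta)=g_w(\eta_\theta)+O(|\theta|^{A+1})$. So $G_+$ and $G_-$ both equal the Taylor polynomial of $g_w$ of order $A$.
\end{proof}

\paragraph{Crossing a wall}
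Let $P_j$ be the coefficient of $r_1^j$ in $P$. Call $j$ \emph{good} if, for fixed values of the other variables, $P_j$ is a polynomial in $m_1>0$ with all exponents congruent to $j+1$ modulo $2$. If all $j$ are good, then $P$ is an admissible polynomial and the proof is complete. Suppose instead that $j\ge1$ is the smallest exponent which is not good.

We compute the coefficient of $\eta^j$ in $G_+-G_-$. Consider the part of $\phi P$ belonging to a monomial $r^a$; all $a_i$ are positive. It is a polynomial in those $m_i$ for which $a_i<j$. Its contribution to $G_\pm$ is therefore a sum of products, with one factor
\[\sum_{\omega\in L_\pm}(r(\omega)+\eta\omega)^{a_i}\,\omega^{-k-1}\qquad(a_i+k\text{ odd})\]
for each such $i$, and one lattice sum in the remaining variables. The former factors have even summands, so they do not depend on the sign. The latter depends on the sign only through terms with some $\omega_i\in\Z$, and each such $\omega_i$ gives a factor $(\eta\omega_i)^{a_i}$ with $a_i\ge j$. So at order $\eta^j$ exactly one $\omega_i$ is an integer, and $a_i=j$. By symmetry, Lemma~\ref{lem:wall} gives
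\begin{equation}\label{eq:jump}
\sum_{n\ne0}\sgn(n)n^j\sum_{\omega\in L_0^{d-1}}\widehat{\phi P_j}\bigl(r(\omega);n,\omega\bigr)=0.
\end{equation}

For $\mu=(m_2<\dots<m_d)\in\N^{d-1}$ and $N\ge0$, let $R_{\mu,N}(t)=\sum P_j(t,\mu;r)$, summed over $r\in\N^{d-1}$ with $\mu\cdot r=N$. This function and its polynomial multiples have the form
\[R(t)=\sum_{b\in\{0,m_2,\dots,m_d\}}J_b(t-b)\,\mathbf 1_{t>b},\]
where the polynomials $J_b$ vanish to order at least $2A+4$ at $0$. For such an $R$ put
\[\mathcal L_R(z)=\sum_{n\neq0}\sgn(n)n^j\widehat R(n+z)=\sum_b\e(bz)h_b(z),\qquad h_b(z)=\sum_{n\ne0}\sgn(n)n^j\widehat{J_b}(n+z).\]
In \eqref{eq:jump} take $\phi=\prod_i\varphi(m_i)$ with $\varphi$ an even polynomial, and undo the Poisson summation in the last $d-1$ variables. (Do this with $n+i\epsilon$ in place of $n$ and let $\epsilon\to0$, which \eqref{eq:terms} allows.) The coefficient of $q^N$ gives
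\[\sum\nolimits_\mu\varphi(m_2)\cdots\varphi(m_d)\,\mathcal L_{\varphi R_{\mu,N}}(0)=0.\]
Fix $\mu$. Choose $\varphi$ equal to $1$ at the entries of $\mu$ and to $0$ at the other integers in $[1,N]$, so that only one term remains. We may still add to $\varphi$ any even multiple of $\Pi(t)=\prod_{m=1}^N(t^2-m^2)$. Thus $R=\Pi R_{\mu,N}$ satisfies $\mathcal L_{t^{2k}R}(0)=0$ for all $k\ge0$. Up to non-zero factors these numbers are the even Taylor coefficients of $\mathcal L_R$, so $\mathcal L_R$ is odd.

For $k>j+1$, Riemann sums give, as $Y\to\infty$,
\[Y^{k-j-1}\sum_n\frac{\sgn(n)n^j}{(n\pm iY)^k}\longrightarrow\int_\R\frac{\sgn(t)t^j\,dt}{(t\pm i)^k}=2(\pm i)^{j+1-k}\frac{j!\,(k-j-2)!}{(k-1)!}\ne0.\]
So if $J_b\ne0$, then $h_b(\pm iY)$ is asymptotic to a non-zero multiple of a negative power of $Y$. If $J_b\neq0$ for some $b>0$, then $\mathcal L_R(-iY)$ grows exponentially while $\mathcal L_R(iY)$ is bounded, which is impossible for an odd function. Hence $R=J_0$. The polar part of $\mathcal L_R(z)+\mathcal L_R(-z)$ at $z=-1$ now gives $\widehat{J_0}(-z)=(-1)^j\widehat{J_0}(z)$. Therefore $R_{\mu,N}$ is a polynomial of the parity of $j+1$.

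If $d=1$, this says that $j$ is good. If $d>1$, fix $r\in\N^{d-1}$ and consider those $\mu$ with $m_d<2m_2$. An equation $\mu\cdot r'=\mu\cdot r$ forces $\sum r'_i<2\sum r_i$. So for $\mu$ outside finitely many hyperplanes we have $R_{\mu,\mu\cdot r}(t)=P_j(t,\mu;r)$. These $\mu$ are Zariski dense, and goodness amounts to polynomial identities in $\mu$ and $r$. Hence $j$ is good. This contradiction proves Proposition~\ref{prop:top}.\qed

\section{The modular transformation of the $q$-bracket}\label{sec:mod}
\paragraph{A two-term expansion}
From now on $\psi=\frac12(xy+yx)$.

\begin{prop}\label{prop:asymp}
Let $H\in\YY$ be homogeneous of degree $k$. Fix $\tau_0$ in the upper half plane and let $\tau=\tau_0+N$. As the integer $N$ tends to $+\infty$,
\[\tau^{-k}\br H(-1/\tau)=\br{\rho H}(\tau_0)-\frac1{2\pi i\tau}\br{\rho\,\delta_\psi H}(\tau_0)+O(N^{-2}).\]
As $N\to-\infty$, the left-hand side tends to $(-1)^k\br{\bar\rho H}(\tau_0)$.
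\end{prop}
\begin{proof}
The second statement follows from the first by complex conjugation. For the first, summing over the multiplicities gives $\br H_q=H(\mathcal Z(x,y;q))$, where
\[\mathcal Z(x,y;q)=\prod_{m\ge1}e^{mx}\,\frac{1-q^m}{1-q^me^y}\,e^{-mx}.\]
Put $\hbar=2\pi i/\tau$, $s=\hbar z$, $X=e^{\hbar x}$ and $B(z)=(1-e^{-s})/(1-e^{-s+\hbar y})$. The function $B$ has period $\tau$, and $B^{\pm1}$ have poles only in $\tau\Z$. We study the equation
\begin{equation}\label{eq:diff}
V(z)=V(z-1)\,XB(z).
\end{equation}

\emph{Step 1: an approximate solution.} Let $G=1-\hbar\psi$. A star denotes the substitution $y\mapsto G^{-1}yG=y+\frac\hbar2[x,y^2]+O(\hbar^2)$. Put $a=x+\nu y$, $\kappa=-\frac12(x+\nu y^2)$ and
\[V_0(z)=\Psi^*(s+\hbar/2)\,(1+\hbar\kappa(s)).\]
We have $\nu'=-\nu-\nu^2$. Uniformly for $s$ at distance at least $1$ from the slits of $\Omega$,
\begin{align*}
V_0(z-1)^{-1}V_0(z)&=1+\hbar a+\hbar^2\bigl(\tfrac12a^2+\tfrac\nu2[x,y^2]+\kappa'+[a,\kappa]\bigr)+O(\hbar^3)\\
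&=1+\hbar a+\hbar^2\bigl(\tfrac12x^2+\nu xy+(\nu^2+\tfrac\nu2)y^2\bigr)+O(\hbar^3)\\
&=XB(z)+O(\hbar^3).
\end{align*}
For large $N$ this applies on the strip $|\re(z-\tau/2)|\le3$, where $s$ stays close to a line through $\pi i$ of slope $O(1/N)$. There $V_0^{\pm1}$ grow polynomially in $s$. So $1+\varepsilon(z)=V_0(z-1)XB(z)V_0(z)^{-1}$ satisfies $\varepsilon=O(N^{-3}(1+|s|)^C)$, with $C$ depending on the coefficient.

\emph{Step 2: an exact solution.} Write $V=RV_0$, so that \eqref{eq:diff} becomes
\begin{equation}\label{eq:R}
R(z)-R(z-1)=R(z-1)\varepsilon(z).
\end{equation}
We solve this degree by degree, starting with the constant term $1$. With $\zeta=z-\tau/2$, each coefficient requires solving a scalar equation $h(\zeta)-h(\zeta-1)=g(\zeta)$. By the residue theorem, a solution is the continuation of
\[h(\zeta)=\frac1{2i}\int_{i\R}g(t)\bigl(\cot\pi(t-\zeta)+\tan\pi t\bigr)\,dt\qquad(-1<\re\zeta<0).\]
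The kernel decays exponentially once $\im t$ leaves the interval between $0$ and $\im\zeta$, and the line can be moved by $\pm\frac14$ to stay away from its poles. Thus $g=O(N^{-3}(1+|\zeta|/N)^C)$ gives $h=O(N^{-2}(1+|\zeta|/N)^{C+1})$. We obtain a holomorphic solution on the strip with $R=1+O(N^{-2}(1+|s|)^{C'})$. By \eqref{eq:diff}, $V$ extends meromorphically to $\C$, and $V^{\pm1}$ are holomorphic for $-1<\re z<\re\tau$.

\emph{Step 3: the dual equation.} The function
\[U(z)=V(z)V(z+\tau)^{-1}=V(z)B(z)^{-1}X^{-1}V(z+\tau-1)^{-1}\]
has period $1$ and polynomial growth as $\im z\to\pm\infty$. For $|\re z|<1$ its only singularity is a simple pole at $0$, with residue in $V(0)y\A$. So $(1-\e(-z))U(z)$ is a polynomial of degree at most one in $\e(-z)$. Hence there are $\tilde X,\tilde Y\in\A$ with constant term $1$ such that
\begin{equation}\label{eq:dual}
V(z+\tau)=\tilde X\tilde B(z)V(z),\qquad\tilde B(z)=\frac{1-\e(-z)}{1-\e(-z)\tilde Y},\qquad V(0)^{-1}(\tilde Y-1)\in y\A.
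\end{equation}
Take $z_\pm=\tau/2\mp iN$. The point $z_\pm+\tau$ is reached from the strip in $N+O(1)$ unit steps, along which $s$ is bounded and $\re s=\pm2\pi+O(1/N)$. By \eqref{eq:R}, $R=1+O(N^{-2})$ at both $z_\pm$ and $z_\pm+\tau$. Since $\kappa$ has period $2\pi i$, it follows that $U(z_\pm)^{-1}$ is given by the starred version of \eqref{eq:monodromy}, up to $O(N^{-2})$. Moreover $\e(-z_\pm)^{\pm1}$ is exponentially small. Solving the two linear equations for the coefficients $\tilde X^{-1}$ and $\tilde Y\tilde X^{-1}$ of $U$, we find
\begin{equation}\label{eq:XY}
\tilde X=e^{2\pi ix}+O(N^{-2}),\qquad\tilde Y=\Theta^{-1}e^{2\pi iy}\Theta+O(N^{-2}),\qquad\Theta=G\Phi_0^*=G\circledast\Phi_0.
\end{equation}

\emph{Step 4: factorization.} Consider the convergent products
\[P(z)=\Bigl(\prod_{m\ge1}X^mB(z+m)X^{-m}\Bigr)X^{-z},\qquad\tilde P(z)=\prod_{m\ge1}\tilde X^m\tilde B(z-m\tau)\tilde X^{-m}.\]
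By \eqref{eq:diff} and \eqref{eq:dual}, the function $Q=\tilde P^{-1}VP$ satisfies $Q(z+1)=Q(z)$ and $Q(z+\tau)=\tilde XQ(z)e^{-2\pi ix}$. For $\im z\ll0$ it is holomorphic of polynomial growth, so $Q=\sum_{n\ge0}Q_n\e(-nz)$. With $q=\e(\tau_0)$ we get $q^{-n}Q_n=\tilde XQ_ne^{-2\pi ix}$. Comparing terms of lowest degree shows that $Q_n=0$ for $n>0$. So $Q$ is constant and $(\tilde X-1)Q\in\A x$. At $z=0$ we obtain
\begin{equation}\label{eq:fact}
\mathcal Z(\hbar x,\hbar y;\e(-1/\tau))=V(0)^{-1}\,\mathcal Z(\log\tilde X,\log\tilde Y;q)\,Q.
\end{equation}

Write $Q\equiv1+by$ modulo $\A x$. By \eqref{eq:XY} we have $(\tilde X-1)b=O(N^{-2})$. The linear term of $\tilde X$ tends to $2\pi ix$, so induction on the degree gives $b=O(N^{-2})$. In the same way, the last relation in \eqref{eq:dual} gives $V(0)^{-1}\Theta^{-1}\equiv1+O(N^{-2})$ modulo $y\A$. As $H$ vanishes on $y\A+\A x$, applying it to \eqref{eq:fact} yields
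\[\hbar^k\br H(-1/\tau)=H\bigl(G\circledast\Phi_0\circledast\mathcal Z(2\pi ix,2\pi iy;q)\bigr)+O(N^{-2}).\]
Finally, $G$ acts as $1-\hbar\partial_\psi+O(\hbar^2)$, and $\delta_\psi H$ has degree $k-2$. Rescaling $x$ and $y$ by $2\pi i$ gives the result.
\end{proof}

\paragraph{Obstructions to quasimodularity}
Let $\mathcal K\subset\mathcal M\subset\YY$ be the spaces of elements whose $q$-bracket vanishes, respectively lies in $\QM$. Let $K\subset M$ be the graded subspaces spanned by the top homogeneous parts of their elements. Define Lie elements $\sigma_n\in\LL_n$ by
\[\bar\Phi=\exp(\partial_\sigma)\Phi,\qquad\sigma=\sum\nolimits_{n\ge2}\sigma_n.\]
This comparison of the associator with its conjugate goes back to Drinfeld \cite{Dr}. By associativity, $\bar\rho=\rho\circ\exp\delta_\sigma$.

\begin{prop}\label{prop:KM}
One has $\rho K=\mathcal K$ and $\rho M=\mathcal M$. The operator $\delta_\psi$ preserves $K$ and $M$, and $\delta_{\sigma_n}M\subset K$ for all $n$.
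\end{prop}
\begin{proof}
Let $h\in\mathcal M$ have degree $k$, with parts $H$ and $H'$ in degrees $k$ and $k-1$. Compare \eqref{eq:S} for $F=\br h$ with Proposition~\ref{prop:asymp}, letting $N$ run through multiples of a common period of the $F^{[j]}$. This gives $F^{[j]}=0$ for $j>k$, and
\[F^{[k]}=\br{\rho H}=(-1)^k\br{\bar\rho H},\qquad F^{[k-1]}=\bigl\langle\rho\bigl(H'-\tfrac1{2\pi i}\delta_\psi H\bigr)\bigr\rangle.\]
If $h\in\mathcal K$, we may take all $F^{[j]}$ to be zero. Hence $\rho M\subset\mathcal M$ and $\rho K\subset\mathcal K$, and equality follows by induction on the degree. For homogeneous $H$ in $M$ or $K$, the element $h=\rho H$ has $H'=0$. This proves the claim about $\delta_\psi$.

For $H\in M$ of degree $k$ we have shown that $\rho H-(-1)^k\bar\rho H\in\mathcal K$. If $k$ is odd, this implies $H\in K$, and then $\rho H$ and $\bar\rho H$ both lie in $\mathcal K$. So in either case $(\bar\rho-\rho)H\in\mathcal K$, that is, $(\exp\delta_\sigma-1)M\subset K$. Since $K\subset M$, the logarithmic series gives $\delta_\sigma M\subset K$. As $M$ and $K$ are graded, the same holds for each $\delta_{\sigma_n}$.
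\end{proof}

\begin{lem}\label{lem:sigma}
For odd $n\ge3$ one has $c^y_{n-1}(\sigma_n)\ne0$. The $\sigma_n$ generate the ideal $I^{y-x}$; in particular $\sigma_2=0$.
\end{lem}
\begin{proof}
For odd $n$, the coefficient in $\bar\Phi-\Phi$ of any word $x\cdots y$ of length $n$ is a positive multiple of $-(2\pi i)^{-n}$. Modulo terms of degree at least two in $y$ we have $\bar\Phi-\Phi=\sigma$. This proves the first claim.

Let $v=y-x$. By the Bloch--Okounkov theorem $c^v_{n-1}\in M$. So the constant $\delta_{\sigma_n}c^v_{n-1}=c^v_{n-1}(\sigma_n)$ lies in $K$, and hence vanishes. Thus $\sigma_n\in I^v$ for all $n$.

By Lemma~\ref{lem:ideals}(i) and induction, it remains to show that $\sigma_n\notin I^v(p)$ for $n=2p+3$. The $\sigma_k$ with $k<n$ lie in $I^v(p)$, so in degree $n$ we have $\bar\Phi-\Phi\equiv\sigma_n$ modulo $\A I^v(p)\A$. Let $H$ be the sum of the coefficients of all words $x\cdots y$ of length $n$. Then $H(\bar\Phi-\Phi)\ne0$. On the other hand, $H$ annihilates every word in $x$ and $v$ having a $v$ which is neither first nor last. The degree $n$ part of $\A I^v(p)\A$ involves only such words, since each of its words has a proper subword containing $v$ twice. Hence $\sigma_n\notin I^v(p)$.
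\end{proof}

\section{Differential operators}\label{sec:diff}
Throughout this section $f\in\YY$ is real-valued and non-zero, and $\br{f^n}_q\in\QM$ for infinitely many even $n$. We put $F=\rho^{-1}f$.

\paragraph{Vanishing of symbols}
For $v\in\LL$ and paths $a,b$, let $\nabla_v(a,b)=F(avb)$. Extend $\nabla$ multiplicatively to $\Sym\LL$. Its values are polynomials in the exponents of $a$ and $b$, so they lie in a domain. For $\phi\in\Sym\LL$ and a path $w$ with $2d$ edges, put
\[s_\phi(w)=\sum_{i=0}^{2d}(-1)^i\,\nabla_\phi(w_{\le i},w_{>i}).\]
Let $U_j\subset\C\langle x,y\rangle$ be spanned by the non-empty products of at most $j$ Lie elements. For $\phi\in U_j$, write $\bar\phi$ for its class in $U_j/U_{j-1}=\Sym^j\LL$.

\begin{prop}\label{prop:symbol}
If $\phi\in U_j$ and $\delta_\phi M\subset K$, then $s_{\bar\phi}=0$.
\end{prop}
\begin{proof}
For Lie elements $v_1,\dots,v_j$, the number $H(av_1\cdots v_jb)$ is the mixed derivative of $H(ae^{t_1v_1}\cdots e^{t_jv_j}b)$ at $0$. By \eqref{eq:corners}, for $H\in\YY$ the series $e^{-tF}\delta_\phi(e^{tF}H)\in\YY[[t]]$ is therefore a polynomial of degree at most $j$, and its coefficient of $t^j$ is $s_{\bar\phi}H$. In particular $s=s_{\bar\phi}\in\YY$. Iterating, for each $k\ge1$ we find $H_i\in\YY$, independent of $n$, with
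\[\delta_\phi^k(F^n)=\sum_{i=0}^{jk}n(n-1)\cdots(n-i+1)\,F^{n-i}H_i,\qquad H_{jk}=s^k.\]

Since $\rho$ is multiplicative, Proposition~\ref{prop:KM} gives $F^n\in M$ for infinitely many even $n$. For these $n$ we have $\rho\,\delta_\phi^k(F^n)\in\mathcal K$. This means that for every $N$,
\[\sum_{|\lambda|=N}\ \sum_{i=0}^{jk}n(n-1)\cdots(n-i+1)\,f(\lambda)^{n-i}(\rho H_i)(\lambda)=0.\]
For large even $n$, the left-hand side is a finite sum $\sum_{c>0}c^np_c(n)$, where the polynomial $p_c$ collects the $\lambda$ with $|f(\lambda)|=c$. Letting $n\to\infty$ shows that every $p_c$ is zero. The coefficient of $n^{jk}$ gives
\[\sum_{|\lambda|=N,\ |f(\lambda)|=c}\Bigl(\frac{(\rho s)(\lambda)}{f(\lambda)^j}\Bigr)^k=0\qquad\text{for all }k\ge1.\]
Finitely many complex numbers whose power sums all vanish are zero. Hence $f\cdot\rho s=0$, and $s=0$ because $\YY$ is a domain.
\end{proof}

\paragraph{Iterated commutators}
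Let $E\phi=\{\psi,\phi\}$. By \eqref{eq:ihara} and Proposition~\ref{prop:KM}, each $\delta_{E^j\sigma_n}$ maps $M$ into $K$. A direct computation gives
\[E\phi=d_\psi\phi+\tfrac12\bigl([x,\phi]y+y[x,\phi]\bigr),\qquad d_\psi y=-\tfrac12(y_1y+yy_1).\]
So $EU_j\subset U_{j+1}$, and $E$ induces the derivation $\bar E=\bar d+y\ad_x$ of $\Sym\LL$, where $\bar d$ is induced by $d_\psi$. Proposition~\ref{prop:symbol} gives
\begin{equation}\label{eq:symb}
s_{\bar E^j\sigma_n}=0\qquad(j\ge0,\ n\ge3).
\end{equation}

We have $[\bar d,\ad_x]=0$ and $[\bar d,\ad_y]=-y_1\ad_y-y\ad_{y_1}$. Hence $[\bar E,\ad_v]=-y_1\ad_v$ for $v\in\{x,y\}$. Moreover
\[\bar Ey_k=yy_{k+1}-\tfrac12\ad_x^{k+1}(y^2),\qquad\text{in particular}\qquad\bar Ey_1=-y_1^2.\]
Let $W$ multiply an element by its total degree in $x$ and $y$, and put $E_1=\bar E+y_1W$. This derivation raises the degrees in $x$ and in $y$ by one each, and $[E_1,\ad_v]=-[v,y_1]W$ for $v\in\{x,y\}$. From $E_1y_1=y_1^2$ we get $E_1\LL_3=0$. Induction on the degree and the formula for $\bar Ey_k$ then give
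\begin{equation}\label{eq:E1}
E_1\LL_{\ge3}\subset\Sym^2\LL_{\ge3},\qquad E_1y_k=-\frac12\sum_{i=2}^{k-1}\binom{k+1}iy_iy_{k+1-i}\quad(k\ge2).
\end{equation}
For $\phi\in\LL_n$ with $n\ge3$, the element $E_1^k\phi\in\Sym^{k+1}\LL_{\ge3}$ has degree $n+2k$, so it vanishes for $k>n-3$. Furthermore $\bar E(y_1^iE_1^k\phi)=-(i+n+2k)y_1^{i+1}E_1^k\phi+y_1^iE_1^{k+1}\phi$. By induction on $j$,
\begin{equation}\label{eq:Ej}
\frac{\bar E^j\phi}{(n)_j}=\sum_k\binom jk(-y_1)^{j-k}\frac{E_1^k\phi}{(n)_k},\qquad(n)_j=n(n+1)\cdots(n+j-1).
\end{equation}

\paragraph{Separating the corners}
For a path $w$, put $Z_i=\nabla_{y_1}(w_{\le i},w_{>i})$. By \eqref{eq:symb} and \eqref{eq:Ej}, every polynomial $g$ in one variable satisfies
\[\sum_{i,k}(-1)^i\,\frac{g^{(k)}(-Z_i)}{k!\,(n)_k}\,\nabla_{E_1^k\sigma_n}(w_{\le i},w_{>i})=0.\]
Finitely many derivatives of $g$ at finitely many points can be prescribed freely. Hence
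\begin{equation}\label{eq:classes}
\sum_{i\,:\,Z_i=c}(-1)^i\,\nabla_{E_1^k\sigma_n}(w_{\le i},w_{>i})=0\qquad(c\in\C,\ k\ge0,\ n\ge3).
\end{equation}

Let $I=\{v\in\LL:\nabla_v=0\}$. This is the largest ideal of $\LL$ such that $F$ vanishes on $\A I\A$. For $v\in\{x,y\}$ and $\phi\in\Sym\LL$ we have
\begin{equation}\label{eq:slide}
\frac d{dt}\Big|_{t=0}\bigl(\nabla_\phi(ae^{tv},b)-\nabla_\phi(a,e^{tv}b)\bigr)=\nabla_{\ad_v\phi}(a,b).
\end{equation}

\begin{lem}\label{lem:sep}
Suppose that $[x,y_1]\notin I$, and let $n\ge3$.
\begin{enumerate}[\upshape(i)]
\item If $[y,y_1]\notin I$, then $\sigma_n\in I$.
\item If $[y,y_1]\in I$, then $\nabla_{\ad_yE_1\sigma_n}=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Work modulo terms of degree larger than $\deg F$. The paths then form a unipotent algebraic group $\pi$, generated by two one-parameter subgroups. So there is an $\ell$ such that every element of $\pi$ is a product of $\ell$ alternating edges, starting with either letter \cite[Proposition 2.2]{Bo}. Consider paths with $2d$ edges, where $d=2\ell+1$. The corners $d$ and $d+1$ are joined by a $y$-edge.

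We claim that if $Z_i=Z_d$ identically in the exponents, then $[v,y_1]\in I$ for each letter $v$ occurring between the corners $i$ and $d$. Cut the path at these two corners as $w=abc$, so that $F(ay_1bc)=F(aby_1c)$. If $|i-d|\le\ell$, then $a$ and $c$ range over $\pi$, and we may take $b=e^{tv}$. If $|i-d|>\ell$, then $b$ and the outer factor adjacent to corner $d$ range over $\pi$. Setting the other outer factor to $1$ shows that $\nabla_{y_1}$ depends only on the product of its two arguments. In both cases \eqref{eq:slide} proves the claim.

In case (i), it follows that for generic exponents $Z_i\ne Z_d$ for all $i\neq d$. Equation \eqref{eq:classes} with $k=0$ gives $\nabla_{\sigma_n}(w_{\le d},w_{>d})=0$ for generic exponents, and hence for all exponents. As both arguments range over $\pi$, we get $\sigma_n\in I$.

In case (ii), we have $Z_d=Z_{d+1}$, and generically no other $Z_i$ takes this value. So \eqref{eq:classes} with $k=1$ shows that $\nabla_{E_1\sigma_n}$ takes the same value at the corners $d$ and $d+1$. Now apply \eqref{eq:slide}.
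\end{proof}

\section{The three algebras}\label{sec:three}
\paragraph{Cancellation in pairs}
We keep the assumptions of Section~\ref{sec:diff}.

\begin{prop}\label{prop:rows}
If $[y,y_1]\in I$, then $f\in\SA\otimes\C$.
\end{prop}
\begin{proof}
We first show that $I^y\subset I$. If $y_2=[x,y_1]\in I$, then $I$ contains $\LL_{\ge3}\supset I^y$. So assume that $y_2\notin I$. We prove $I^y(p)\subset I$ by induction on $p$, the case $p=1$ being the hypothesis.

Suppose that $I^y(p)\subset I$. The ideal $\mathcal J$ of $\Sym\LL$ generated by $I^y(p)$ is stable under $\ad_y$ and is annihilated by $\nabla$. By Lemma~\ref{lem:sigma},
\[\sigma_{2p+3}=\alpha\,y_{2p+2}+\sigma',\qquad\alpha\ne0,\quad\sigma'\in I^y.\]
By \eqref{eq:E1}, $E_1\sigma'$ is a sum of products of two Lie words, each of degree at least $3$. Each product has total degree $2p+5$ and degree at least $3$ in $y$. So one of its factors has degree at most $2p+2$ and degree at least $2$ in $y$. By Lemma~\ref{lem:ideals}(i), $E_1\sigma'\in\mathcal J$. The same lemma gives $[y,y_i]\in I^y(p)$ for $i\le2p$. Therefore, by \eqref{eq:E1},
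\[\ad_yE_1\sigma_{2p+3}\equiv-\alpha\binom{2p+3}2\,y_2\,[y,y_{2p+1}]\pmod{\mathcal J}.\]
Lemma~\ref{lem:sep}(ii) and $\nabla_{y_2}\ne0$ now give $[y,y_{2p+1}]\in I$. Hence $[y_p,y_{p+1}]\in I$, which completes the induction.

By Lemma~\ref{lem:ideals}(ii), $F$ is a polynomial in the algebraically independent functions $c_k^y$. Since $c^y_k$ is the coefficient of $x^ky$, we have
\[\delta_{\sigma_n}c_k^y=c_k^y(\sigma_n),\qquad\rho\,c_k^y=c_k^y+c_k^y(\Phi).\]
The operator $\delta_{\sigma_n}$ is a derivation, and $\delta_{\sigma_n}F=s_{\sigma_n}=0$ by \eqref{eq:symb}. By Lemma~\ref{lem:sigma}, $F$ does not involve $c^y_k$ for even $k$. The same then holds for $f=\rho F$.
\end{proof}

\paragraph{The classification}
\begin{proof}[Proof of Theorem~\ref{thm:2}]
By \cite{BO} and \cite{vI}, (i) implies (ii), and clearly (ii) implies (iii). Let $f\ne0$ be rational-valued and satisfy (iii). Define $F$ and $I$ as in Section~\ref{sec:diff}.

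If $[y,y_1]\in I$, then $f\in\SA\otimes\C$ by Proposition~\ref{prop:rows}.

Suppose that $[x,y_1]\in I$. Conjugation of partitions is induced by the anti-automorphism exchanging $x$ and $y$, and it commutes with $\rho$. So Proposition~\ref{prop:rows} applies to the conjugate of $f$, and $f\in\SA'\otimes\C$.

In the remaining case, Lemmas~\ref{lem:sep}(i) and~\ref{lem:sigma} give $I^{y-x}\subset I$. The substitution $y\mapsto\Phi^{-1}y\Phi$ sends $v=y-x$ to a Lie series in $x$ and $v$ all of whose terms contain $v$. It therefore preserves the completion of $I^{y-x}$. Hence $f=\rho F$ also vanishes on $\A I^{y-x}\A$, and $f\in\Lambda^*\otimes\C$ by Lemma~\ref{lem:ideals}(ii).

Since $f$ is rational-valued, in each case it lies in the corresponding algebra over $\Q$.
\end{proof}

\end{document}
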